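\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Beta}{\mathrm{Beta}}

\title[Turning points of the Gamma-disordered Aztec diamond]
{A direct proof of the $2/3$ exponent for the Gamma-disordered Aztec diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duits and Van Peski proved that three of the four turning points of the Gamma-disordered Aztec diamond fluctuate on the scale $n^{2/3}$. They did so by identifying these points with midpoints of stationary polymers and importing estimates for those polymers.

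Firstly, we give a short, self-contained proof of this theorem in which no polymer appears. It treats the three turning points together and gives upper and lower tail bounds of matching exponential order.

Secondly, we reprove their distributional equality between vertical slices and hybrid polymers, for general parameters, without column swaps or auxiliary dimer graphs.

Both proofs use the shuffling algorithm only as an identity between partition functions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to prove the turning point theorem of Duits-Van Peski \cite[Theorem 1.3]{DVP} from first principles. The proof rests on two observations:
\begin{enumerate}
\item The quenched law of a turning point is proportional to the exponential of a random walk times an independent profile.
\item To locate the turning point it suffices to know the law of the normalizing constant. This constant is a ratio of two Aztec diamond partition functions, and it factors into independent Gamma variables.
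\end{enumerate}

We begin with the model. For $i,j\ge1$, the \emph{cell} $(i,j)$ is the weighted $4$-cycle in Figure~\ref{fig:cell}. The index $i$ increases to the right and $j$ increases downward. The four edges of a cell are called Northwest, Southwest, Northeast and Southeast according to their position in it. The \emph{Aztec diamond} $G_n$ is the union of the cells with $i,j\in[n]:=\{1,\dots,n\}$. Every edge lies in exactly one cell, and every vertex in at most two.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (-1,0)--node[above left]{$a_{i,j}$}(0,1)--node[above right]{$1$}(1,0)
--node[below right]{$1$}(0,-1)--node[below left]{$b_{i,j}$}(-1,0);
\filldraw (-1,0) circle(2.5pt) node[left=3pt]{$u_{i-1,j}$};
\filldraw (1,0) circle(2.5pt) node[right=3pt]{$u_{i,j}$};
\draw[fill=white] (0,1) circle(2.5pt) node[above=3pt]{$w_{i,j}$};
\draw[fill=white] (0,-1) circle(2.5pt) node[below=3pt]{$w_{i,j+1}$};
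\end{tikzpicture}
\caption{The cell $(i,j)$. The Northwest edge $u_{i-1,j}w_{i,j}$ has weight $a_{i,j}>0$, the Southwest edge $u_{i-1,j}w_{i,j+1}$ has weight $b_{i,j}>0$, and the two edges at $u_{i,j}$ have weight $1$.}
\label{fig:cell}
\end{figure}

The weight of a perfect matching is the product of its edge weights, and the partition function $Z(F)$ of a graph $F$ is the total weight of its perfect matchings. Put $Z_n=Z(G_n)$ and $Z_0=1$. The \emph{dimer measure} $Q$ gives each perfect matching of $G_n$ probability proportional to its weight. We write $\Gamma(\chi,1)$ for the Gamma distribution with shape $\chi$ and scale $1$.

\begin{defi}[\cite{DVP}]\label{def:model}
A \emph{Gamma array} with parameters $(\psi_j),(\phi_j),(\theta_i)$ is a family of independent weights
\[
a_{i,j}\sim\Gamma(\psi_j+\theta_i,1),\qquad b_{i,j}\sim\Gamma(\phi_j-\theta_i,1),\qquad i,j\ge1,
\]
where all shapes are assumed positive. The \emph{Gamma-disordered Aztec diamond} is $G_n$ with these weights. It is \emph{biased with parameters $\alpha,\beta>0$} if $\psi_j\equiv\alpha$, $\phi_j\equiv\beta$ and $\theta_i\equiv0$.
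\end{defi}

Our $\phi_j$ is called $\phi_{j-n}$ in \cite{DVP}. Infinite parameter sequences cost no generality, since finite ones can be extended by repeating their last terms. We write $\PP$ for the annealed law, under which one samples the weights and then samples a matching from $Q$.

\subsection{History and earlier proofs}

Dimers with independent random weights were studied numerically, as a model of a glassy phase, by Zeng-Leath-Hwa \cite{ZLH}. Their tool was Propp's weighted version \cite{Propp} of the shuffling algorithm of Elkies-Kuperberg-Larsen-Propp \cite{EKLP}. Duits-Van Peski \cite{DVP} discovered that Gamma arrays remain independent under this algorithm, and everything below depends on that discovery.

Their route to the turning points has several stages. Two families of column swaps match vertical and horizontal slices with multi-path polymers. A particle-hole bijection and the Burke property then lead to the stationary log-Gamma and strict-weak polymers of Sepp\"al\"ainen \cite{Sep} and Corwin-Sepp\"al\"ainen-Shen \cite{CSS}. Finally, the path estimates of \cite{Sep} and Chaumont-Noack \cite{CN} are converted into estimates on an antidiagonal. The exponent $2/3$ enters through these cited estimates.

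Short arguments are now known for exit points of stationary models, and we adapt two of them. Our upper bound follows Emrah-Janjigian-Sepp\"al\"ainen \cite{EJS}, who combined a change-of-measure proof of an identity of Rains \cite{Rains} with the Cauchy--Schwarz inequality. The version closest to ours is that of Landon-Sosoe \cite[Section 4]{LS} for polymers. Our lower bound tilts the weights in a short window, as in Sepp\"al\"ainen-Shen \cite{SS}; see Rassoul-Agha-Sepp\"al\"ainen-Shen \cite{RSS} for related bounds at positive temperature. These techniques, and the cubic exponential rates they produce, are not new. Our contribution is to apply them to the dimer model itself, by means of Proposition~\ref{prop:ratios}. This removes all the stages above, including the cited estimates.

\subsection{Fluctuations of turning points}

\begin{defi}
For a perfect matching of $G_n$, let
\begin{enumerate}
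\item $T^{West}$ be the number of its Northwest edges in the cells $(1,j)$, $j\in[n]$;
\item $T^{North}$ be the number of its Northwest edges in the cells $(i,1)$, $i\in[n]$;
\item $T^{South}$ be the number of its Southwest edges in the cells $(i,n)$, $i\in[n]$.
\end{enumerate}
\end{defi}

Let $\Psi_1(x)=(\log\Gamma)''(x)=\sum_{m\ge0}(x+m)^{-2}$ be the trigamma function.

\begin{thm}\label{thm:main}
Consider the biased Gamma-disordered Aztec diamond with parameters $\alpha,\beta>0$, and let $(T,\rho_*)$ be any of the pairs
\[
\left(T^{West},\frac{\Psi_1(\beta)}{\Psi_1(\alpha)+\Psi_1(\beta)}\right),\quad
\left(T^{North},\frac{\Psi_1(\alpha+\beta)}{\Psi_1(\alpha)}\right),\quad
\left(T^{South},\frac{\Psi_1(\alpha+\beta)}{\Psi_1(\beta)}\right).
\]
There are $c,C,z_0,\delta>0$, depending only on $\alpha,\beta$, such that for every size $n\ge1$,
\begin{align}
\PP\bigl(|T-\rho_*n|>zn^{2/3}\bigr)&\le 2e^{-cz^3}&&\text{for all }z>0,\label{eq:upper}\\
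\PP\bigl(|T-\rho_*n|>zn^{2/3}\bigr)&\ge \tfrac18e^{-Cz^3}&&\text{for }z_0\le z\le\delta n^{1/3}.\label{eq:lower}
\end{align}
\end{thm}

This contains both parts of \cite[Theorem 1.3]{DVP}. The tail bound there, a constant times $z^{-3}$, follows from $2e^{-cz^3}<2/(cz^3)$. The anticoncentration bound follows from \eqref{eq:lower} with $z=z_0$ and $n\ge(z_0/\delta)^3$.

\subsection{Beyond the boundary: vertical slices}

The hybrid polymer matching of \cite{DVP} plays no part in our proof of Theorem~\ref{thm:main}. It is of independent interest, however, and our preliminaries give a short proof of it as well. For $1\le\ell\le n$, let $\mathcal X_\ell\subset[n+1]$ be the set of $j$ such that $w_{\ell,j}$ is matched to a vertex on its left.

\begin{defi}[\cite{DVP}]\label{def:polymer}
Form a directed graph on the integer points $(x,j)$ with $-\ell\le x\le n-\ell$ and $1\le j\le n+1-|x|$. For each $m\ge0$, include the following edges whenever both endpoints are vertices:
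\begin{enumerate}
\item edges from $(-m-1,j)$ to $(-m,j)$ and to $(-m,j+1)$, with weights $\xi_{m,j}$ and $1-\xi_{m,j}$;
\item edges from $(m,j)$ to $(m+1,j)$ and to $(m,j+1)$, with weights $\eta_{m,j}$ and $1$.
\end{enumerate}
The variables $\xi_{m,j},\eta_{m,j}$ are independent, with
\begin{equation}\label{eq:polymer_laws}
\xi_{m,j}\sim\Beta(\psi_j+\theta_{\ell-m},\,\phi_{j+m}-\theta_{\ell-m}),\qquad
\eta_{m,j}\sim\Gamma(\psi_j+\phi_{j+m},1).
\end{equation}
Let $q=n-\ell+1$. The \emph{$\beta$-$\Gamma$ polymer} is a family of vertex-disjoint paths from $(-\ell,r)$ to $(q-r,\ell+r)$, $r\in[q]$, sampled with probability proportional to the product of its edge weights. We write $\mathcal X^{poly}$ for the set of rows $j$ at which the paths first reach the line $x=0$.
\end{defi}

\begin{thm}[{\cite[Theorems 1.5 and 4.10]{DVP}}]\label{thm:slice}
For all parameters as in Definition~\ref{def:model} and all $1\le\ell\le n$, the sets $\mathcal X_\ell$ and $\mathcal X^{poly}$ have the same distribution.
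\end{thm}

\subsection{Outline of the proofs and of the paper}

Section~\ref{sec:prelim} proves the shuffling recurrence for $Z_n$ and the invariance of Gamma arrays. In Section~\ref{sec:ratios} we divide this recurrence by a translate of itself, which gives the law of the normalizing constant of a turning point. Section~\ref{sec:tails} deduces Theorem~\ref{thm:main}, with one application of Cauchy--Schwarz for each bound. Section~\ref{sec:slice} proves Theorem~\ref{thm:slice} by running the argument of Section~\ref{sec:prelim} on each side of the slice. No result of the papers cited above is used without proof. We do not revisit the other results of \cite{DVP}, such as the uniqueness of the Gamma weights or the diffusive behavior of the East turning point.

\section{Preliminaries on complementation, shuffling, and Gamma variables}\label{sec:prelim}

The results of this section are known, and we include their short proofs. Throughout,
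\[
\gamma_{i,j}=a_{i,j}+b_{i,j},\qquad p_{i,j}=a_{i,j}/\gamma_{i,j}.
\]

\subsection{Complementation}

The \emph{dual weight} of an edge in the cell $(i,j)$ is the weight of the opposite edge of that cell, divided by $\gamma_{i,j}$. We write $Z^*$ for partition functions with dual weights, and $H-A$ for the graph $H$ with the vertices in $A$ deleted. The following is a form of Ciucu's complementation theorem \cite{Ciucu}.

\begin{lemma}\label{lem:complement}
Let $H$ be a finite union of cells, and let $\partial H$ be the set of vertices lying in only one of them. If $\partial H=A\sqcup B$, then
\[
Z(H-A)=Z^*(H-B)\prod_{\text{cells }\kappa\text{ of }H}\gamma_\kappa .
\]
\end{lemma}

\begin{proof}
Given a matching, let $V_\kappa$ be the set of vertices covered by its edges in the cell $\kappa$. This set is empty, an adjacent pair, or all of $\kappa$. The perfect matchings of $H-A$ give exactly those families $(V_\kappa)$ of such sets which partition the vertices of $H-A$. The matchings giving a fixed family have total weight $\prod_\kappa\omega_\kappa(V_\kappa)$, where in the three cases $\omega_\kappa$ equals $1$, the weight of the edge, or $\gamma_\kappa$. With dual weights, the corresponding factor $\omega^*_\kappa$ equals $1$, the dual weight of the edge, or $1/\gamma_\kappa$. In every case
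\[
\omega_\kappa(V_\kappa)=\gamma_\kappa\,\omega^*_\kappa(\kappa\setminus V_\kappa).
\]
Each vertex outside $\partial H$ lies in exactly two cells. Hence $(V_\kappa)$ partitions $H-A$ if and only if $(\kappa\setminus V_\kappa)$ partitions $H-B$. Summing over families proves the lemma.
\end{proof}

\subsection{The shuffling recurrence}

For $i,j\ge1$ define
\begin{equation}\label{eq:update}
a'_{i,j}=p_{i,j}\gamma_{i+1,j},\qquad b'_{i,j-1}=(1-p_{i,j})\gamma_{i+1,j}.
\end{equation}
The \emph{updated array} is $(a'_{i,j},b'_{i,j})_{i,j\ge1}$; note that it omits the variables $b'_{i,0}$. A prime on a function of the weights means that it is evaluated on the updated array.

The relabeling $w'_{i,j}=u_{i,j}$, $u'_{i,j}=w_{i+1,j+1}$ identifies $G_n-\partial G_n$ with $G_{n-1}$. The Northwest, Southwest, Northeast and Southeast edges of the new cell $(i,j)$ have dual weights
\[
p_{i,j},\qquad 1-p_{i,j+1},\qquad 1/\gamma_{i+1,j},\qquad 1/\gamma_{i+1,j+1}.
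\]
If we multiply the weights of all edges at each vertex $w'_{i,j}$ by $\gamma_{i+1,j}$, these become $a'_{i,j},b'_{i,j},1,1$. A perfect matching uses one edge at each vertex, so every subgraph $F$ of this copy of $G_{n-1}$ satisfies
\begin{equation}\label{eq:gauge}
Z^*(F)=Z'(F)\prod_{w'_{i,j}\in F}\gamma_{i+1,j}^{-1}.
\end{equation}

\begin{prop}[{\cite{Propp}; see also \cite[Proposition 2.4]{DVP}}]\label{prop:recurrence}
For $n\ge1$ and any positive weights,
\[
Z_n=Z'_{n-1}\prod_{j=1}^n\gamma_{1,j}.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:complement} with $H=G_n$ and $A=\emptyset$, and then \eqref{eq:gauge}. The factors $\gamma_{i,j}$ with $i\ge2$ cancel.
\end{proof}

\subsection{Gamma variables}

We use the classical Beta-Gamma identity: if $a\sim\Gamma(x,1)$ and $b\sim\Gamma(y,1)$ are independent, then so are $a+b\sim\Gamma(x+y,1)$ and $a/(a+b)\sim\Beta(x,y)$. The next lemma is the integrability property found in \cite[Section 3]{DVP}.

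\begin{lemma}\label{lem:gamma}
For a Gamma array, the family $(a'_{i,j},b'_{i,j-1})_{i,j\ge1}$ has the same law as $(a_{i,j},b_{i,j})_{i,j\ge1}$ and is independent of $(\gamma_{1,j})_{j\ge1}$. In particular, the updated array is a Gamma array with parameters $(\psi_j),(\phi_{j+1}),(\theta_i)$.
\end{lemma}

\begin{proof}
All the variables $p_{i,j},\gamma_{i,j}$ are independent, and the law $\Gamma(\psi_j+\phi_j,1)$ of $\gamma_{i,j}$ does not depend on $i$. So $(p_{i,j},\gamma_{i+1,j})_{i,j\ge1}$ has the law of $(p_{i,j},\gamma_{i,j})_{i,j\ge1}$ and is independent of $(\gamma_{1,j})_{j\ge1}$. Now use \eqref{eq:update}.
\end{proof}

\begin{rmk}
Iterating the last two results writes $Z_n$ as a product of independent variables with laws $\Gamma(\psi_j+\phi_k,1)$, $1\le j\le k\le n$. This is the factorization \cite[Corollary 3.4]{DVP} behind the free energy results of that paper.
\end{rmk}

\section{Turning points and ratios of partition functions}\label{sec:ratios}

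Reflection in the horizontal axis exchanges $T^{North}$ with $T^{South}$ and $\alpha$ with $\beta$. From now on we therefore consider only the West and North turning points.

\subsection{Two ratios}

Let $Z_n^{\rightarrow}$ and $Z_n^{\downarrow}$ denote $Z_n$ evaluated on the shifted arrays $(a_{i+1,j},b_{i+1,j})_{i,j\ge1}$ and $(a_{i,j+1},b_{i,j+1})_{i,j\ge1}$ respectively. Set $U_0=V_0=1$ and
\[
U_n=\frac{Z_n^{\rightarrow}}{Z_n}\prod_{j=1}^n b_{1,j},\qquad
V_n=\frac{Z_n}{Z_{n-1}^{\downarrow}},\qquad n\ge1.
\]
The next statement takes over the role that the Burke property has for polymers.

\begin{prop}\label{prop:ratios}
For a Gamma array with $\phi_j\equiv\beta$, the variable $U_n$ is distributed as a product of $n$ independent $\Gamma(\beta-\theta_1,1)$ variables, and $V_n$ as a product of $n$ independent $\Gamma(\psi_1+\beta,1)$ variables.
\end{prop}

\begin{proof}
The update \eqref{eq:update} commutes with both shifts, so we may apply Proposition~\ref{prop:recurrence} to each numerator and denominator. Since $b_{1,j}\gamma_{2,j}/\gamma_{1,j}=b'_{1,j-1}$, this gives
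\[
U_n=b'_{1,0}\,U'_{n-1},\qquad V_n=\gamma_{1,1}\,V'_{n-1}.
\]
By Lemma~\ref{lem:gamma}, the updated array has the same law as the original one, and it is independent of $b'_{1,0}\sim\Gamma(\beta-\theta_1,1)$ and of $\gamma_{1,1}\sim\Gamma(\psi_1+\beta,1)$. The claim follows by induction on $n$.
\end{proof}

\subsection{The quenched law of a turning point}

Put $\varepsilon=\frac14\min(\alpha,\beta,1)$. For $|t|\le2\varepsilon$, let $\PP_t$ be obtained from the biased model by changing one parameter as in the following table, so that $\PP_0=\PP$. The table also defines random variables $X_1,\dots,X_n,Y$ and functions $\Lambda,g$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 & T=T^{West} & T=T^{North}\\ \hline
\text{changed parameter} & \theta_1=t & \psi_1=\alpha+t\\
X_j & \log(a_{1,j}/b_{1,j}) & \log a_{j,1}\\
Y & 1/U_n & V_n\\
\Lambda(t) & \log\Gamma(\alpha+t)+\log\Gamma(\beta-t) & \log\Gamma(\alpha+t)\\
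g(t) & \log\Gamma(\beta-t) & \log\Gamma(\alpha+\beta+t)
\end{array}
\]
Write $S_k=X_1+\dots+X_k$, with $S_0=0$, and $\rho=g''/\Lambda''$.

\begin{prop}\label{prop:structure}
In both cases there is a random vector $W=(W_0,\dots,W_n)$ with nonnegative entries such that the following hold for $t,t+s\in[-2\varepsilon,2\varepsilon]$.
\begin{enumerate}
\item[(a)] $Y=\sum_{k=0}^nW_ke^{S_k}$ and $Q(T=k)=W_ke^{S_k}/Y$.
\item[(b)] Under $\PP_t$, the $X_j$ are independent with density $e^{tx-\Lambda(t)}f(x)$, and $W$ is independent of them. Neither $f$ nor the law of $W$ depends on $t$.
\item[(c)] $\E_t[Y^s]=e^{n(g(t+s)-g(t))}$.
\item[(d)] $\rho(0)=\rho_*$, and $\Lambda''(t)>0$, $0<\rho(t)<1$, $\rho'(t)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{West.} If $u_{0,j}$ is matched to $w_{1,j+1}$ and $j<n$, then $u_{0,j+1}$ must be matched to $w_{1,j+2}$. So the matchings with $T=k$ have total weight
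\[
a_{1,1}\cdots a_{1,k}\,b_{1,k+1}\cdots b_{1,n}\,\widetilde W_k,
\]
where $\widetilde W_k$ involves none of the $a_{1,j},b_{1,j}$. Neither does $Z_n^{\rightarrow}$, and we set $W_k=\widetilde W_k/Z_n^{\rightarrow}$. Since $p_{1,j}\sim\Beta(\alpha+t,\beta-t)$, parts (a) and (b) hold with $f(x)=\Gamma(\alpha+\beta)e^{\alpha x}(1+e^x)^{-\alpha-\beta}$.

\emph{North.} If $w_{i,1}$ is matched to $u_{i,1}$ and $i<n$, then $w_{i+1,1}$ must be matched to $u_{i+1,1}$. So the matchings with $T=k$ have total weight $a_{1,1}\cdots a_{k,1}\widetilde W_k$, where $\widetilde W_k$ involves none of the $a_{i,1}$. Neither does $Z_{n-1}^{\downarrow}$, and we set $W_k=\widetilde W_k/Z_{n-1}^{\downarrow}$. Parts (a) and (b) hold with $f(x)=\exp(\alpha x-e^x)$.

Part (c) follows from Proposition~\ref{prop:ratios}, because the $s$-th moment of $\Gamma(\chi,1)$ is $\Gamma(\chi+s)/\Gamma(\chi)$. For (d), in the two cases we have
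\[
\rho(t)=\frac{\Psi_1(\beta-t)}{\Psi_1(\alpha+t)+\Psi_1(\beta-t)}
\qquad\text{and}\qquad
\rho(t)=\frac{\Psi_1(\alpha+\beta+t)}{\Psi_1(\alpha+t)}.
\]
All claims follow from $\Psi_1>0$, $\Psi_1'<0$ and $(\log\Psi_1)''>0$. For the last inequality, put $\zeta_k=\sum_{m\ge0}(x+m)^{-k}$. Then $\zeta_3^2\le\zeta_2\zeta_4$, so $\Psi_1\Psi_1''-(\Psi_1')^2=6\zeta_2\zeta_4-4\zeta_3^2>0$.
\end{proof}

\section{Tail bounds and anticoncentration}\label{sec:tails}

This section uses nothing about the model beyond Proposition~\ref{prop:structure}. We regard $Y$ and the quenched law of $T$ as functions of $(X_1,\dots,X_n,W)$. Fix $K\ge1/\varepsilon$, depending only on $\alpha,\beta$, such that $\Lambda''$ and $\rho'$ take values in $[1/K,K]$ on $[-2\varepsilon,2\varepsilon]$.

\subsection{Tail bounds}

We prove the upper bound for all small $t$, since the lower bound will need it.

\begin{prop}\label{prop:upper}
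Let $c=(8K)^{-3}$. For $|t|\le\varepsilon$, $n\ge1$ and $r>0$,
\[
\PP_t\bigl(|T-n\rho(t)|>r\bigr)\le2e^{-cr^3/n^2}.
\]
\end{prop}

\begin{proof}
Fix an integer $0\le k\le n$ and put $h=ng-k\Lambda$. Let $\PP_{\sigma,\tau}$ be the law under which $X_1,\dots,X_k$ have parameter $\sigma$, the remaining $X_j$ have parameter $\tau$, and $W$ has its usual law, all independently. Its density with respect to $\PP_\tau$ is $e^{(\sigma-\tau)S_k-k(\Lambda(\sigma)-\Lambda(\tau))}$. By Proposition~\ref{prop:structure}(c), the variable $\widehat Y=e^{-S_k}Y$ therefore satisfies
\begin{equation}\label{eq:moment}
\E_{\sigma,\tau}\bigl[\widehat Y^{\sigma-\tau}\bigr]=e^{h(\sigma)-h(\tau)},\qquad |\sigma|,|\tau|\le2\varepsilon.
\end{equation}
Split $\widehat Y=Y_-+Y_+$, where
\[
Y_-=\sum_{m\le k}W_me^{S_m-S_k},\qquad Y_+=\sum_{m>k}W_me^{S_m-S_k}.
\]
Given $W$, the variable $Y_-$ is a nonincreasing function of $X_1,\dots,X_k$ alone, and $Y_+$ is a nondecreasing function of $X_{k+1},\dots,X_n$ alone. Hence $Q(T>k)=Y_+/\widehat Y$ is nondecreasing in every $X_j$. Moreover, the law of $X_j$ is stochastically increasing in its parameter, because the likelihood ratios are increasing.

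Let $0<s\le\varepsilon/2$. We use this monotonicity and the bound $y\le y^{s/2}$ on $[0,1]$, then Cauchy--Schwarz, and finally the fact that the law of $Y_+\le\widehat Y$ does not depend on $\sigma$:
\begin{align*}
\PP_t(T>k)^2&\le\E_{t,t+s}\bigl[(Y_+/\widehat Y)^{s/2}\bigr]^2
\le\E_{t,t+s}\bigl[Y_+^s\bigr]\,\E_{t,t+s}\bigl[\widehat Y^{-s}\bigr]\\
&\le\E_{t+2s,t+s}\bigl[\widehat Y^s\bigr]\,\E_{t,t+s}\bigl[\widehat Y^{-s}\bigr].
\end{align*}
In the same way, since the law of $Y_-$ does not depend on $\tau$,
\[
\PP_t(T\le k)^2\le\E_{t-s,t}\bigl[(Y_-/\widehat Y)^{s/2}\bigr]^2
\le\E_{t-s,t-2s}\bigl[\widehat Y^s\bigr]\,\E_{t-s,t}\bigl[\widehat Y^{-s}\bigr].
\]
All four factors are given by \eqref{eq:moment}, so
\begin{equation}\label{eq:second_difference}
\begin{split}
\PP_t(T>k)^2&\le\exp\bigl(h(t+2s)-2h(t+s)+h(t)\bigr)=e^{s^2h''(t_+)},\\
\PP_t(T\le k)^2&\le\exp\bigl(-h(t)+2h(t-s)-h(t-2s)\bigr)=e^{-s^2h''(t_-)}
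\end{split}
\end{equation}
for some $t_\pm$ within $2s$ of $t$.

Suppose $d:=|k-n\rho(t)|>0$, and choose $s=d/(4Kn)\le\varepsilon/4$. Then $|n\rho(t_\pm)-n\rho(t)|\le d/2$. Since $h''=(n\rho-k)\Lambda''$, each of $h''(t_\pm)$ has the sign of $n\rho(t)-k$ and absolute value at least $d/(2K)$. By \eqref{eq:second_difference}, the quantity
\[
\exp\bigl(-d^3/(64K^3n^2)\bigr)
\]
bounds $\PP_t(T>k)$ when $k>n\rho(t)$, and bounds $\PP_t(T\le k)$ when $k<n\rho(t)$.

For $r\ge2$, apply these bounds with $k=\lfloor n\rho(t)\pm r\rfloor$, for which $d\ge r/2$. If such a $k$ lies outside $[0,n]$, the corresponding event is empty. For $r<2$ the claimed bound exceeds $1$.
\end{proof}

\subsection{Anticoncentration}

Proposition~\ref{prop:upper} shows that a tilt of order $n^{-1/3}$ moves $T$ by order $n^{2/3}$. The relative quenched mass of two neighboring intervals of that length depends on only $O(n^{2/3})$ increments of the walk, and tilting just those increments has bounded cost. This gives the lower bound.

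\begin{prop}\label{prop:lower}
Let $z_0=(8c^{-1}\log8)^{1/3}$ and $\delta=\varepsilon/(2K)$. For $z_0\le z\le\delta n^{1/3}$,
\[
\PP_0\bigl(|T-n\rho(0)|>zn^{2/3}\bigr)\ge\tfrac18e^{-16K^3z^3}.
\]
\end{prop}

\begin{proof}
Put $r=zn^{2/3}\le\delta n$. Since $\rho'\ge1/K$, there is a $t$ with
\[
n\rho(t)=n\rho(0)+2r,\qquad 0<t\le2Kr/n\le\varepsilon.
\]
Let $I$ and $J$ be the sets of $k\in\{0,\dots,n\}$ for which $k-n\rho(0)$ lies in $[-r,r]$ and in $(r,3r]$ respectively. Consider the event
\[
\mathcal A=\{Q(T\in J)\ge Q(T\in I)\}.
\]
Off $\mathcal A$ we have $Q(T\notin J)\ge\frac12$, so Proposition~\ref{prop:upper} gives
\[
\PP_t(\mathcal A^c)\le2\,\PP_t(T\notin J)\le2\,\PP_t\bigl(|T-n\rho(t)|>r/2\bigr)\le4e^{-cz^3/8}\le\tfrac12.
\]

By Proposition~\ref{prop:structure}(a), the event $\mathcal A$ depends only on $W$ and on those $X_j$ for which both $j-1$ and $j$ lie in the interval $I\cup J$. There are at most $4r$ such $j$. Let $D$ be the product of $e^{tX_j-\Lambda(t)+\Lambda(0)}$ over them. Then $\PP_t(\mathcal A)=\E_0[D\mathbf 1_{\mathcal A}]$, and
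\[
\E_0[D^2]\le e^{4r(\Lambda(2t)-2\Lambda(t)+\Lambda(0))}\le e^{4rKt^2}\le e^{16K^3z^3}.
\]
Cauchy--Schwarz now yields $\PP_0(\mathcal A)\ge\PP_t(\mathcal A)^2/\E_0[D^2]\ge\frac14e^{-16K^3z^3}$. On $\mathcal A$ we have $Q(T\notin I)\ge\frac12$, and hence $\PP_0(T\notin I)\ge\frac12\PP_0(\mathcal A)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Take $K$ large enough to serve for the West case, the North case, and the North case with $\alpha$ and $\beta$ exchanged, which is the South case. Since $\PP_0=\PP$ and $\rho(0)=\rho_*$, Proposition~\ref{prop:upper} with $t=0$ and $r=zn^{2/3}$ is \eqref{eq:upper}. Proposition~\ref{prop:lower} is \eqref{eq:lower} with $C=16K^3$.
\end{proof}

\section{Vertical slices and the \texorpdfstring{$\beta$-$\Gamma$}{Beta-Gamma} polymer}\label{sec:slice}

This section relies only on Section~\ref{sec:prelim}. For $S\subset[n+1]$, let $L_{n,\ell}(S)$ be the partition function of the subgraph of $G_n$ induced by the $w_{\ell,j}$ with $j\in S$ and all vertices to the left of the column $w_{\ell,\cdot}$. Let $R_{n,\ell}(S)$ be that of the subgraph induced by the remaining vertices. Then
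\begin{equation}\label{eq:cut}
Q(\mathcal X_\ell=S)=L_{n,\ell}(S)R_{n,\ell}(S)/Z_n.
\end{equation}
We also set $L_{n,0}(S)=\mathbf 1\{S=[n+1]\}$.

For $S'\subset[n]$, let $P_\ell(S',S)$ be the total weight of the bijections $S'\to S$ which send each $j$ either to $j$, with weight $p_{\ell,j}$, or to $j+1$, with weight $1-p_{\ell,j}$. Write $S'\prec S$ if $|S'|=|S|-1$ and the ordered elements of the two sets satisfy
\[
s_1\le s'_1<s_2\le s'_2<\dots<s_{|S|}.
\]

\begin{lemma}\label{lem:halves}
For any positive weights, $R_{\ell,\ell}(S)=\mathbf 1\{|S|=1\}$, and
\begin{align}
L_{n,\ell}(S)&=\Bigl(\prod_{j=1}^n\gamma_{1,j}\Bigr)\sum_{S'\subset[n]}L'_{n-1,\ell-1}(S')\,P_\ell(S',S),&&1\le\ell\le n,\label{eq:left}\\
R_{n,\ell}(S)&=\sum_{S'\prec S}R'_{n-1,\ell}(S')\prod_{j\in S'}\gamma_{\ell+1,j},&&1\le\ell<n.\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
For $\ell=1$, equation \eqref{eq:left} is immediate from the definitions. For $\ell\ge2$, sort the matchings counted by $L_{n,\ell}(S)$ according to the set $S'$ of $j$ for which $u_{\ell-1,j}$ is matched to the right. Let $H$ be the union of the cells $(i,j)$ of $G_n$ with $i<\ell$, and let $A=\{u_{\ell-1,j}:j\in S'\}$. After relabeling, the graph $H-B$ in Lemma~\ref{lem:complement} is the one defining $L_{n-1,\ell-1}(S')$. That lemma and \eqref{eq:gauge} give
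\[
Z(H-A)=L'_{n-1,\ell-1}(S')\prod_{j=1}^n\gamma_{1,j}\prod_{j\in S'}\gamma_{\ell,j}^{-1}.
\]
The remaining edges contribute $P_\ell(S',S)\prod_{j\in S'}\gamma_{\ell,j}$, which proves \eqref{eq:left}.

For $R_{n,\ell}(S)$, sort according to the set $S'$ of $j$ for which $u_{\ell,j}$ is matched to the right. The path $w_{\ell,1},u_{\ell,1},w_{\ell,2},\dots,u_{\ell,n},w_{\ell,n+1}$ has unit weights. It must be perfectly matched after its white vertices indexed by $S$ and its black vertices indexed by $S'$ are deleted. This can be done, and then uniquely, exactly when the deleted vertices alternate in color, beginning and ending with white. That is the condition $S'\prec S$.

If $\ell=n$ then $S'=\emptyset$, which gives the formula for $R_{\ell,\ell}$. Otherwise let $H$ be the union of the cells with $i>\ell$, and let $A=\{u_{\ell,j}:j\notin S'\}$. Now $H-B$ is the graph defining $R_{n-1,\ell}(S')$, and Lemma~\ref{lem:complement} and \eqref{eq:gauge} give $Z(H-A)=R'_{n-1,\ell}(S')\prod_{j\in S'}\gamma_{\ell+1,j}$. This proves \eqref{eq:right}.
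\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
Let a superscript $(m)$ denote $m$ applications of the update \eqref{eq:update}, and give the graph of Definition~\ref{def:polymer} the weights
\[
\xi_{m,j}=p^{(m)}_{\ell-m,j},\qquad \eta_{m,j}=\gamma^{(m)}_{\ell+1,j}.
\]
Iterating \eqref{eq:left} shows that, up to a factor independent of $S$, the quantity $L_{n,\ell}(S)$ is the total weight of disjoint paths which start at $\{-\ell\}\times[q]$ and stop on first reaching $x=0$, in the rows $S$.

In a column $x=m\ge0$, the lowest remaining path runs down to its endpoint, which is the bottom vertex of that column. If the paths enter the column in the rows $S$, disjointness says exactly that the other paths leave it in rows $S'\prec S$. They collect the weight $\prod_{j\in S'}\eta_{m,j}$ in doing so. Iterating \eqref{eq:right} thus shows that $R_{n,\ell}(S)$ is the total weight of all continuations of the paths from $\{0\}\times S$. By \eqref{eq:cut}, $\mathcal X_\ell$ and $\mathcal X^{poly}$ have the same law for every fixed realization of the weights.

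The marginal laws \eqref{eq:polymer_laws} follow from Lemma~\ref{lem:gamma}, so only independence remains. By \eqref{eq:update}, column $i$ of the updated array is a function of $p_{i,\cdot}$ and $\gamma_{i+1,\cdot}$. Column $i$ after $m$ updates therefore depends only on the original columns $i,\dots,i+m$. Hence the $\xi$'s depend only on columns $i\le\ell$ and the $\eta$'s only on columns $i>\ell$, so the two families are independent of each other.

The $\xi_{m,j}$ with $m\ge1$ are functions of the updated columns $i\le\ell-1$, which do not involve $\xi_{0,\cdot}=p_{\ell,\cdot}$. The $\eta_{m,j}$ with $m\ge1$ are functions of the updated columns $i\ge\ell+1$, which do not involve $\eta_{0,\cdot}=\gamma_{\ell+1,\cdot}$. Since all the $p_{i,j},\gamma_{i,j}$ are independent, in each family the variables with $m=0$ are independent of one another and of those with $m\ge1$. The updated array is again a Gamma array, so induction completes the proof.
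\end{proof}

\begin{thebibliography}{EKLP92}

\bibitem[CN18]{CN}
H.~Chaumont and C.~Noack.
Fluctuation exponents for stationary exactly solvable lattice polymer models via a Mellin transform framework.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 15:509--547, 2018.

\bibitem[Ciu98]{Ciucu}
M.~Ciucu.
A complementation theorem for perfect matchings of graphs having a cellular completion.
\emph{J. Combin. Theory Ser. A}, 81:34--68, 1998.

\bibitem[CSS15]{CSS}
I.~Corwin, T.~Sepp\"al\"ainen, and H.~Shen.
The strict-weak lattice polymer.
\emph{J. Stat. Phys.}, 160:1027--1053, 2015.

\bibitem[DVP25]{DVP}
M.~Duits and R.~Van~Peski.
The Gamma-disordered Aztec diamond.
arXiv:2512.03033, 2025.

\bibitem[EJS23]{EJS}
E.~Emrah, C.~Janjigian, and T.~Sepp\"al\"ainen.
Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique.
\emph{Probab. Math. Phys.}, 4:609--666, 2023.

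\bibitem[EKLP92]{EKLP}
N.~Elkies, G.~Kuperberg, M.~Larsen, and J.~Propp.
Alternating-sign matrices and domino tilings, I and II.
\emph{J. Algebraic Combin.}, 1:111--132 and 219--234, 1992.

\bibitem[LS22]{LS}
B.~Landon and P.~Sosoe.
Upper tail bounds for stationary KPZ models.
arXiv:2208.01507, 2022.

\bibitem[Pro03]{Propp}
J.~Propp.
Generalized domino-shuffling.
\emph{Theoret. Comput. Sci.}, 303:267--301, 2003.

\bibitem[Rai00]{Rains}
E.~M.~Rains.
A mean identity for longest increasing subsequence problems.
arXiv:math/0004082, 2000.

\bibitem[RSS23]{RSS}
F.~Rassoul-Agha, T.~Sepp\"al\"ainen, and X.~Shen.
Coalescence and total-variation distance of semi-infinite inverse-gamma polymers.
arXiv:2305.10265, 2023.

\bibitem[Sep12]{Sep}
T.~Sepp\"al\"ainen.
Scaling for a one-dimensional directed polymer with boundary conditions.
\emph{Ann. Probab.}, 40:19--73, 2012.

\bibitem[SS19]{SS}
T.~Sepp\"al\"ainen and X.~Shen.
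Coalescence estimates for the corner growth model with exponential weights.
arXiv:1911.03792, 2019.

\bibitem[ZLH99]{ZLH}
C.~Zeng, P.~L.~Leath, and T.~Hwa.
Thermodynamics of mesoscopic vortex systems in $1+1$ dimensions.
\emph{Phys. Rev. Lett.}, 83:4860--4863, 1999.

\end{thebibliography}

\end{document}
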